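# The Originality Penalty in Markets for AI Training Data: Exact Scope and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

When does an AI firm's buying power weigh most heavily on original creators? Dai, Farboodi, Golrezaei, and Shahshahani (2026) prove such an "originality penalty" for quadratic costs, one common factor, and a market without near-redundant creators. We determine how far it extends. In aggregate, it holds for every correlation structure and every power cost, with no non-degeneracy condition. With quadratic costs, correlated creators retain between $1/2$ and $2^{-1/3}$ of their optimal effort, and both constants are sharp. Creator by creator, the asserted extension to general convex costs is false. We give a necessary and sufficient condition on costs in the one-factor model. With many factors and power costs, the penalty holds in every market exactly when the correlation is an "imitation network." Power costs are the only costs for which it holds on all such networks.

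## 1 Introduction

An AI firm with market power buys less creative effort than a planner would. The policy question is who bears the shortfall. Dai et al. (2026), henceforth DFGS, study it through each creator's *retention* $R_i$, the ratio of equilibrium effort to socially optimal effort. Their Proposition 2 shows that retention increases with a creator's loading on a common factor. An uncorrelated innovator retains $1/2$, while identical imitators in a large market retain $2^{-1/3}\approx0.79$.

That result assumes quadratic costs, a single factor, and a non-degenerate market, meaning that the planner's estimator weights every creator positively. DFGS show by example that the last assumption cannot simply be deleted. They also state, without proof, that the penalty extends to general convex costs. One would like a theorem covering all convex costs and all correlations. No such theorem holds creator by creator, and we locate the boundary in both directions.

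First, an aggregate penalty needs no assumption on correlation (Proposition 1). The two numbers that DFGS compute in special cases are the endpoints of the range of aggregate retention over all markets. We also obtain sharp bounds on the loss of precision and on the amplification of shared bias.

Second, we characterize the convex costs for which the one-factor ranking of DFGS is true (Proposition 2). The cost $h^2/2+h^3/3$ already fails, as does every positive combination of two or more distinct powers.

Third, we allow many factors and drop non-degeneracy. The penalty then says that a style derived from other styles retains at least as much as the hardest-hit of them. We prove two equivalences (Proposition 3). Under power costs, this holds in all markets if and only if the inverse covariance of styles is a grounded graph Laplacian. It holds on all such covariances if and only if the cost is a power. In this class we also find the best bounds on each creator's retention (Proposition 4).

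Section 2 reviews the literature. Section 3 gives the model and the aggregate result. Sections 4 and 5 treat one factor and many factors. Proofs are in the appendices.

## 2 Related Literature

The model and the question are those of DFGS, and the sufficiency half of Proposition 2 builds on their comparison of the two first-order conditions. Their work draws on the study of correlated data by Acemoglu et al. (2022) and Bergemann et al. (2022). Achim (2026) and Luo et al. (2026) study rights and compensation for training data when AI competes with creators in product markets. Gast et al. (2020) study independent sources who choose their precision when the estimate is a public good. These papers do not address the ranking considered here. Our treatment of the buyer's marginal outlay follows Robinson (1933).

Imitation networks are the symmetric potential matrices of Dellacherie et al. (2014), or equivalently the covariances of Gaussian free fields. Related sign conditions govern diminishing returns in Gaussian measurement (Ma et al., 2012; Liang et al., 2022; Jain et al., 2026). Like the converse of Jain et al., our Lemma 3 isolates a conditional covariance by observing other coordinates very precisely. Those results concern a fixed information objective, whereas we compare two endogenous allocations. The maximum principle we use is standard, and the concave change of variable behind Proposition 4 is a device from semilinear equations (Brezis et al., 1996).

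## 3 Static Model and the Aggregate Penalty

### 3.1 Model Setup

**Production of Content.** Creator $i\in\{1,\dots,N\}$ chooses effort $h_i\ge0$ and produces the signal $X+\zeta_i+\varepsilon_i$ about a state $X$. The errors $\varepsilon_i\sim\mathcal N(0,1/h_i)$ are independent of each other and of the shared error $\zeta\sim\mathcal N(0,\Gamma)$. The matrix $\Gamma$ is any positive semidefinite matrix. An *innovator* has $\Gamma_{ii}=0$.

Effort costs $cC(h_i)$, where $c>0$. Put $E(h)=hC'(h)$. Throughout, $C$ is *regular*: it is $C^1$ on $[0,\infty)$ and $C^3$ on $(0,\infty)$, with $C(0)=C'(0)=0$, $C'(\infty)=\infty$, and $C'',E''>0$ on $(0,\infty)$. A *power cost* is $C(h)=h^{1+a}/(1+a)$ with $a>0$, constant factors being absorbed in $c$. DFGS take $a=1$ and $\Gamma=\sigma^2\beta\beta'$, where $\sigma^2$ is their $\sigma_\eta^2+\gamma$.

**Aggregation and Acquisition of Data.** The best linear unbiased estimator (BLUE) of $X$ has precision
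$$K(h)=\mathbf 1'\big(\operatorname{diag}(h)^{-1}+\Gamma\big)^{-1}\mathbf 1,$$
extended to zero efforts by continuity. The buyer posts a unit price to each creator, so eliciting $h_i$ costs it $cE(h_i)$. The equilibrium $h^*$ maximizes $K-c\sum_iE(h_i)$. The social optimum $h^{\rm sp}$ maximizes $K-c\sum_iC(h_i)$. Retention is $R_i=h_i^*/h_i^{\rm sp}$, defined when $h_i^{\rm sp}>0$.

**First-Order Conditions.** Let $S=(C')^{-1}$ and $M=(E')^{-1}$, so that $0<M<S$ on $(0,\infty)$. Put
$$t=c^{-1/2},\qquad f(x)=xS(x^2),\qquad g(x)=xM(x^2),$$
and apply $f,g$ to vectors coordinatewise. Lemma 1 shows that
$$h_i^{\rm sp}=S(r_i^2),\qquad h_i^*=M(r_i^{*2}),\qquad r+\Gamma f(r)=t\mathbf 1=r^*+\Gamma g(r^*).\tag{1}$$
Here $r_i^2$ and $r_i^{*2}$ are the marginal values of effort, in units of $c$. An innovator retains $M(t^2)/S(t^2)$. For a power cost, $M=\theta S$, and we write
$$\theta=(1+a)^{-1/a},\qquad \bar\theta=\theta^{a/(a+2)}=(1+a)^{-1/(a+2)}.$$
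Quadratic costs give $\theta=1/2$ and $\bar\theta=2^{-1/3}$.

### 3.2 An Originality Penalty for Every Correlation Structure

Let $I=\{i:\Gamma_{ii}>0\}$ be the set of correlated creators. Under a power cost, their aggregate retention is
$$\bar R=\left(\frac{\sum_{i\in I}(h_i^*)^{1+a}}{\sum_{i\in I}(h_i^{\rm sp})^{1+a}}\right)^{1/(1+a)}.$$
Thus $\bar R^{1+a}$ compares what they are paid in equilibrium with what they are paid at the prices that elicit the optimum. Let $b$ be the standard deviation of the part of the BLUE's error that comes from $\zeta$.

If $\Gamma\mathbf 1=0$, shared errors cancel and every creator retains $\theta$. The next result covers all other markets.

**Proposition 1 (Aggregate Originality Penalty).** *For every power cost and every $\Gamma$ with $\Gamma\mathbf 1\neq0$,*
$$\theta<\bar R<\bar\theta,\qquad \theta<\frac{K(h^*)}{K(h^{\rm sp})}<1,\qquad 1\le\frac{b^*}{b^{\rm sp}}<\frac1\theta .$$
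*All six constants are best possible, even with one factor.*

Innovators retain exactly $\theta$, so their share of total payments always falls. This includes the degenerate markets in which the individual ranking fails. With quadratic costs, the model keeps more than half of its optimal precision. Its exposure to shared bias never falls, and it can nearly double.

## 4 One Common Factor: Which Costs Penalize Originality?

Let $\Gamma=\sigma^2\beta\beta'$ with $\beta\ge0$ and $\beta\neq0$. The market is *non-degenerate* if $r_i>0$ for all $i$, which is the condition imposed by DFGS. Write $\mathcal E_S(\kappa)=\kappa S'(\kappa)/S(\kappa)$, and define $\mathcal E_M$ likewise.

**Proposition 2 (Exact Condition on Costs).** *For a regular cost $C$, the following are equivalent.*

1. *In every non-degenerate one-factor market, whatever $N,\beta,\sigma,c$, we have $R_i<R_j$ whenever $\beta_i<\beta_j$.*
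2. *For all $0<\kappa\le\kappa'$,*
$$\frac{\mathcal E_M(\kappa')}{\sqrt{\kappa'}}\le\frac{\mathcal E_S(\kappa)}{\sqrt\kappa}.\tag{2}$$

Power costs satisfy (2), because $\mathcal E_M=\mathcal E_S=1/a$. So do some other costs, such as the one with supply curve $S(\kappa)=\kappa+\kappa^2$.

Taking $\kappa=\kappa'$ shows that (2) requires $M/S$ to be nonincreasing. This fails for every positive combination of two or more distinct powers. The penalty can even be reversed with two creators. For $C(h)=e^h-1-h$ and $\beta=(0,1)$, the innovator's retention can be arbitrarily close to $1$ while the imitator's is arbitrarily close to $2^{-1/3}$. Appendix B verifies these examples.

Two forces are at work. When others produce less, an imitator's content becomes less redundant, which cushions her against the markdown. But imitators also work at lower effort, where the markdown itself may be deeper. Condition (2) guarantees that the second force never prevails.

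## 5 Many Common Factors: The Exact Scope of the Penalty

### 5.1 Styles and Imitation Networks

Consider styles $1,\dots,k$ with errors $\zeta\sim\mathcal N(0,G)$, where $G$ is positive definite. Style $0$, with $\zeta_0=0$, consists of innovators. A *market on $G$* has any number $n_j\ge1$ of creators of each style $j$, who share the error $\sigma\zeta_j$, and any $\sigma,c>0$. Creators of the same style have the same retention $R_j$.

**Definition 1 (Originality Penalty).** Style $j$ is *derived from* $A\subseteq\{0,\dots,k\}\setminus\{j\}$ if $\zeta_j=\sum_{i\in A}\lambda_i\zeta_i+\xi$, where $\sum_{i\in A}\lambda_i=1$ and $\xi$ is independent of $\zeta_A$. The *originality penalty holds* in a market if
$$R_j\ge\min_{i\in A}R_i$$
whenever $j$ is derived from $A$ and these ratios are defined.

Every style is derived from $\{0\}$, so the penalty says that innovators retain the least. Taking $A=\{i\}$, it says that a style which inherits all of $i$'s error and adds its own retains at least as much as $i$.

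**Definition 2 (Imitation Network).** $G$ is an *imitation network* if $Q=G^{-1}$ has nonpositive off-diagonal entries and nonnegative row sums.

Equivalently, the best prediction of each style's error from all the others is a weighted average of their errors and $\zeta_0=0$. Trees of genres are examples: each style's error is its parent's error plus an independent shock. A *chain* is such a tree in which the parent of $j$ is $j-1$.

### 5.2 Characterization and Individual Bounds

**Proposition 3 (Exact Scope of the Originality Penalty).**

1. *Fix a power cost. The penalty holds in every market on $G$ if and only if $G$ is an imitation network. In that case all its inequalities are strict.*
2. *Fix a regular cost. The penalty holds in every market on every imitation network if and only if the cost is a power. Every other cost fails on some chain.*
3. *Fix a regular cost. Innovators retain the least in every market on every imitation network if and only if $M/S$ is nonincreasing.*

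Non-degeneracy is not assumed here. On an imitation network it holds automatically.

On these networks we can also say how much each creator loses. Measure the originality of style $j$ by $o_j=h_j^{\rm sp}/h_0^{\rm sp}$, its optimal effort relative to an innovator's.

**Proposition 4 (Sharp Individual Bounds).** *Under a power cost, in every market on an imitation network and for every $j\ge1$, we have $0<o_j<1$ and*
$$\theta<R_j\le\frac{\theta}{\theta+(1-\theta)o_j}<1 .$$
*For every $o\in(0,1)$, each of the two bounds on $R_j$ is approached by chain markets with $o_j\to o$.*

With quadratic costs this reads
$$\frac12<R_j\le\frac1{1+o_j}.$$
The more original a creator is, the lower the ceiling on her retention. Moreover, every creator under-invests. DFGS show that this last conclusion is false in their one-factor model.

## 6 Conclusion

Under power costs, the aggregate originality penalty holds for any correlation among creators. The individual ranking is more delicate. It requires condition (2) in the one-factor model. With many factors, it holds throughout the class of imitation networks only for power costs, and for those costs it holds on no larger class of positive definite style covariances.

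We have not classified every individual pair consisting of a non-power cost and a fixed $G$. Our results concern the static market, and they leave the dynamic model and the intermediary of DFGS untouched.

# Technical Appendices

## A Proofs for Section 3

### A.1 First-Order Conditions

**Lemma 1 (First-Order Conditions).** *For $\mu\in[0,\infty)^N$, each of the systems*
$$r+\Gamma w=t\mathbf 1,\quad w_i=\mu_if(r_i);\qquad\quad r^*+\Gamma w^*=t\mathbf 1,\quad w_i^*=\mu_ig(r_i^*)\tag{3}$$
*has a unique solution, which is continuous in $(\Gamma,\mu,t)$. If $\Gamma$ is positive definite, then $w,w^*$ are bounded uniformly in $\mu$. For $\mu=\mathbf 1$, the optimum and the equilibrium are unique and satisfy (1). Their BLUE weights are proportional to $w$ and $w^*$, and their precisions are $\mathbf 1'w/t$ and $\mathbf 1'w^*/t$.*

*Proof.* Let $B=\Gamma^{1/2}$. The function
$$\Lambda\mapsto\sum_i\mu_i\int_0^{r_i^2}S(\kappa)\,d\kappa+|\Lambda|^2,\qquad r=t\mathbf 1-B\Lambda,\tag{4}$$
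is strictly convex and coercive. Its minimizer satisfies $\Lambda=Bw$, which gives a solution of the first system. Two solutions satisfy
$$0\le(w-\tilde w)'(r-\tilde r)=-(w-\tilde w)'\Gamma(w-\tilde w),$$
so $\Gamma w=\Gamma\tilde w$ and $r=\tilde r$. Comparing the minimizer with $\Lambda=0$ shows that it is locally bounded in the data, and uniqueness then gives continuity. Since $w'r\ge0$, we have $w'\Gamma w\le t\mathbf 1'w$, which bounds $w$ when $\Gamma$ is positive definite. The second system is handled with $M$ in place of $S$.

Next,
$$t^2K(h)=\min_\Lambda\Big\{\sum_ih_i\big(t-(B\Lambda)_i\big)^2+|\Lambda|^2\Big\}.$$
To see this, put $r=t\mathbf 1-B\Lambda$ and $w_i=h_ir_i$ at the minimizer. Then $\Lambda=Bw$, so $(\operatorname{diag}(h)^{-1}+\Gamma)w=t\mathbf 1$, and the minimum is $t\mathbf 1'w$. This also identifies the BLUE weights. Hence $K$ is concave, $K(0)=0$, $K\le\sum_ih_i$, and $t^2\partial K/\partial h_i=r_i^2$.

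Both objectives are therefore strictly concave and attain their maxima. Their first-order conditions are $C'(h_i)=r_i^2$ and $E'(h_i)=r_i^{*2}$. These also hold at $h_i=0$, because $C'(0)=E'(0)=0$. ∎

For a power cost, $f(x)=x|x|^{2/a}$ and $g=\theta f$. Dividing $r,r^*$ by $t$ and multiplying $\Gamma$ by $t^{2/a}$ preserves all ratios considered. We therefore take $t=1$ whenever the cost is a power.

### A.2 Aggregate Originality Penalty (Proof of Proposition 1)

**Retention.** Let $\Lambda=Bw$ and $\Lambda^*=Bw^*$. If $\Lambda=0$, then $r=w=\mathbf 1$ and $\Gamma\mathbf 1=0$, which is excluded. If $\Lambda^*=\Lambda$, then $r^*=r$, so $\Lambda^*=\theta\Lambda$ and $\Lambda=0$. Hence $\Lambda\neq0$ and $\Lambda^*\neq\Lambda$.

Put $q=2+2/a$, $U=\|r_I\|_q$, and $V=\|r_I^*\|_q$. Outside $I$ we have $r_i=r_i^*=1$. By Hölder's inequality,
$$0<|\Lambda-\Lambda^*|^2=\sum_{i\in I}(w_i-w_i^*)(r_i^*-r_i)\le(U^{q-1}-\theta V^{q-1})(V-U).$$
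The two factors cannot both be negative, so both are positive. This gives $1<V/U<\theta^{-a/(a+2)}$. Since $\bar R=\theta(V/U)^{2/a}$, we obtain $\theta<\bar R<\bar\theta$.

**Precision.** Let $\nu=\|h^{\rm sp}\|_{1+a}$ and $\nu^*=\|h^*\|_{1+a}$. Innovators retain $\theta$, so the previous step gives $\theta<\nu^*/\nu<1$. Total cost and total outlay depend only on this norm. Each of $h^{\rm sp},h^*$ therefore maximizes $K$ among effort vectors with its own norm. By concavity,
$$K(h^*)\ge K\big((\nu^*/\nu)h^{\rm sp}\big)\ge(\nu^*/\nu)K(h^{\rm sp})>\theta K(h^{\rm sp}).$$
The planner prefers $h^{\rm sp}$ although it costs more, so $K(h^*)<K(h^{\rm sp})$.

**Bias.** We have $b^{\rm sp}=|\Lambda|/K(h^{\rm sp})$ and $b^*=|\Lambda^*|/K(h^*)$. The vector $\Lambda^*$ minimizes (4) with $M$ in place of $S$. Since $V>U$, this forces $|\Lambda^*|<|\Lambda|$. Hence $b^*/b^{\rm sp}<1/\theta$.

For the lower bound, recall that
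$$1/K(h)=\min_{\mathbf 1'u=1}\Big\{u'\Gamma u+\sum_iu_i^2/h_i\Big\},$$
with $0/0=0$. By Hölder's inequality, the minimum of $\sum_iu_i^2/h_i$ over $\|h\|_{1+a}=\nu$ is $\|u\|_p^2/\nu$, where $p=(2+2a)/(2+a)$. So the planner's BLUE weights $u$ minimize $u'\Gamma u+\|u\|_p^2/\nu$ subject to $\mathbf 1'u=1$. The buyer's weights $u^*$ do the same with $\nu^*$. Writing $Z=\|u\|_p^2-\|u^*\|_p^2$, we get
$$Z/\nu\le(b^*)^2-(b^{\rm sp})^2\le Z/\nu^*.$$
As $\nu^*<\nu$, it follows that $Z\ge0$ and $b^*\ge b^{\rm sp}$.

**Sharpness.** First let $\Gamma=\sigma^2\mathbf 1\mathbf 1'$. Then $b^*=b^{\rm sp}$, and the common values of $r,r^*$ satisfy $r+N\sigma^2f(r)=1=r^*+N\sigma^2\theta f(r^*)$. As $\sigma\to0$, both $\bar R$ and the precision ratio tend to $\theta$. As $\sigma\to\infty$, we have $\theta f(r^*)/f(r)\to1$. Then $\bar R\to\bar\theta$ and the precision ratio tends to $1$.

Finally, let $\Gamma=\operatorname{diag}(0,\sigma^2)$ and $\sigma\to\infty$. Then $\sigma^2w_2\to1$ and $\sigma^2w_2^*\to1$. Since $b^{\rm sp}=\sigma w_2/(1+w_2)$ and $b^*=\sigma w_2^*/(\theta+w_2^*)$, their ratio $b^*/b^{\rm sp}$ tends to $1/\theta$. ∎

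## B Proofs for Section 4

### B.1 Exact Condition on Costs (Proof of Proposition 2)

Let $\ell_S(x)=\log S(x^2)$ and $\ell_M(x)=\log M(x^2)$. Both have positive derivatives on $(0,\infty)$. Condition (2) says that $\ell_M'(y)\le\ell_S'(x)$ whenever $0<x\le y$.

By (1), $r_i=t-\beta_i\lambda$ and $r_i^*=t-\beta_i\lambda^*$, where
$$\lambda=\sigma^2\sum_j\beta_jf(t-\beta_j\lambda),\qquad\lambda^*=\sigma^2\sum_j\beta_jg(t-\beta_j\lambda^*).$$
The right sides decrease in $\lambda$ and $\lambda^*$, and $0<g<f$ on $(0,\infty)$. So $0<\lambda^*<\lambda$ in a non-degenerate market. With $\vartheta=\lambda^*/\lambda$,
$$\log R_i=\Phi(\beta_i\lambda),\qquad\Phi(\xi)=\ell_M(t-\vartheta\xi)-\ell_S(t-\xi),\quad0\le\xi<t.$$

**Sufficiency.** We have $t-\vartheta\xi\ge t-\xi$ and $\vartheta<1$. So (2) gives
$$\Phi'(\xi)=\ell_S'(t-\xi)-\vartheta\,\ell_M'(t-\vartheta\xi)>0.$$

**Necessity.** Fix $t,\mu>0$, and let $\lambda=\mu f(t-\lambda)$ and $\lambda^*=\mu g(t-\lambda^*)$. Take $n$ creators with loading $1$, two further creators with arbitrary loadings in $[0,t/\lambda)$, and $\sigma^2=\mu/n$. As $n\to\infty$, the two roots for this market converge to $\lambda$ and $\lambda^*$. The market is non-degenerate for large $n$. Statement 1, applied to the two further creators, thus makes the limiting $\Phi$ nondecreasing:
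$$\vartheta\,\ell_M'(t-\vartheta\xi)\le\ell_S'(t-\xi),\qquad0<\xi<t.\tag{5}$$
The ratio $\vartheta$ is continuous in $\mu$. It tends to $M(t^2)/S(t^2)$ as $\mu\to0$ and to $1$ as $\mu\to\infty$. So (5) holds for every $\vartheta$ strictly between these values.

Letting $\vartheta\to1$ gives $\ell_M'\le\ell_S'$, so $M/S$ is nonincreasing. Now fix $0<x<y$, and put $\xi=t-x$ and $\vartheta=(t-y)/(t-x)$. For large $t$,
$$1>\vartheta>M(1)/S(1)\ge M(t^2)/S(t^2).$$
Hence (5) applies and gives $\vartheta\,\ell_M'(y)\le\ell_S'(x)$. Let $t\to\infty$. ∎

### B.2 Examples

For $S(\kappa)=\kappa+\kappa^2$, we have $E'(h)=p(2+3p)/(1+2p)$ at $h=p+p^2$. This is increasing in $p$, so the cost is regular. At $\kappa=E'(h)$ one finds $M/S=(1+4h)/(2+9h)$, which decreases. Hence $\mathcal E_M\le\mathcal E_S$. Also $\mathcal E_S(\kappa)/\sqrt\kappa=(1+2\kappa)/((1+\kappa)\sqrt\kappa)$ decreases. Together these give (2).

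For a positive combination of powers $h^{1+a}$, the ratio $M/S$ tends to $(1+a)^{-1/a}$ at both ends. The smallest exponent applies as $\kappa\to0$, and the largest as $\kappa\to\infty$. Since $(1+a)^{-1/a}$ strictly increases in $a$, condition (2) fails.

For $C(h)=e^h-1-h$, we have $M+\log(1+M)=S$. So the innovator's retention tends to $1$ as $c\to0$. Fix $c$ and let $\sigma\to\infty$. The imitator's $r,r^*$ are positive and tend to $0$, with $g(r^*)/f(r)\to1$. Since $S(\kappa)\sim\kappa$ and $M(\kappa)\sim\kappa/2$ near $0$, her retention tends to $2^{-1/3}$.

## C Proofs for Section 5

In a market on $G$, the style-level values $r,r^*$ solve (3) with $\Gamma=G$ and $\mu_j=\sigma^2n_j$. We set $r_0=r_0^*=t$. These vectors $\mu$ are dense in $[0,\infty)^k$. By Lemma 1, a strict violation of the penalty at any $\mu\ge0$ persists in some market. We may therefore use all $\mu\ge0$ when proving necessity.

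### C.1 Imitation Networks (Sufficiency in Proposition 3 and Bounds in Proposition 4)

Let $G$ be an imitation network and $\mu>0$. Define link weights $\pi_{ij}=-Q_{ij}\ge0$ for distinct $i,j\ge1$, and $\pi_{i0}=(Q\mathbf 1)_i\ge0$. Every style is connected to $0$ by positive links. Otherwise the indicator of its component would lie in the kernel of $Q$.

Put $(\mathcal Lu)_i=\sum_{j\neq i}\pi_{ij}(u_j-u_i)$, where $j$ ranges over $\{0,\dots,k\}$. Then (3) becomes
$$(\mathcal Lr)_i=\mu_if(r_i),\qquad(\mathcal Lr^*)_i=\mu_ig(r_i^*),\qquad i\ge1.$$

**Comparison principle.** Let $F\in\{f,g\}$. Suppose $(\mathcal Lu)_i\ge\mu_iF(u_i)$ and $(\mathcal Lv)_i\le\mu_iF(v_i)$ for all $i\ge1$, and $u_0\le v_0$. Then $u\le v$. Indeed, a positive maximum of $u-v$ at $i$ would give
$$0\ge(\mathcal L(u-v))_i\ge\mu_i\big(F(u_i)-F(v_i)\big)>0.$$

**Innovators retain the least.** Comparison with constants gives $r\ge0$ and $r^*\le t$. If $r_i=0$, then $(\mathcal Lr)_i=0$, so $r$ vanishes at all neighbors of $i$. This would spread to $0$, so $r>0$. Since $f(r)\ge g(r)$, comparison gives $r\le r^*$. Equality at some $i\ge1$ would give
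$$0\le(\mathcal L(r^*-r))_i=\mu_i\big(g(r_i)-f(r_i)\big)<0.$$
Thus $0<r_j<r_j^*\le t$ for $j\ge1$. If $M/S$ is nonincreasing, then
$$R_j>M(r_j^2)/S(r_j^2)\ge M(t^2)/S(t^2)=R_0.$$
This proves sufficiency in Proposition 3(3). For power costs, it gives $R_j>\theta$ and $0<o_j<1$.

**The upper bound.** From now on in this subsection, the cost is a power. Define
$$\varphi(x)=x\big(\theta+(1-\theta)x^{2/a}\big)^{-a/2}.$$
Then $\varphi(1)=1$, and $\varphi'(x)=\theta\big(\theta+(1-\theta)x^{2/a}\big)^{-1-a/2}$. So $\varphi$ is concave and $\varphi'(x)f(x)=g(\varphi(x))$. It follows that
$$(\mathcal L\varphi(r))_i\le\varphi'(r_i)(\mathcal Lr)_i=\mu_ig(\varphi(r_i)).$$
Comparison gives $r^*\le\varphi(r)$. Since $R_j=\theta(r_j^*/r_j)^{2/a}$ and $o_j=r_j^{2/a}$, this is the upper bound in Proposition 4. In particular, $h_j^*<h_j^{\rm sp}$.

**Derived styles.** Let $j$ be derived from $A$. If $0\in A$, then $R_j>R_0$ suffices. Otherwise put $u=G_{\cdot A}G_{AA}^{-1}\mathbf 1$ and $u_0=0$. The entry $u_l$ is the sum of the coefficients in the regression of $\zeta_l$ on $\zeta_A$. So $u=1$ on $A\cup\{j\}$.

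The vector $Qu$ vanishes outside $A$, so $(\mathcal Lu)_l=0$ for $l\notin A\cup\{0\}$. A maximum of $u$ above $1$ would spread along links to $A\cup\{0\}$. Hence $u\le1$. The set $J=\{l\notin A:u_l=1\}$ therefore contains $j$ and has all its neighbors in $J\cup A$.

Let $z=r^*/r$, and let $l$ minimize $z$ on $J$. Suppose $z_l\le\min_Az$. Then
$$\mu_lh_l^*r_l^*=(\mathcal Lr^*)_l\ge z_l(\mathcal Lr)_l=\mu_lh_l^{\rm sp}r_l^*,$$
contradicting $h_l^*<h_l^{\rm sp}$. So $z_j>\min_Az$, that is, $R_j>\min_AR$. This proves sufficiency in Proposition 3(1) and 3(2). ∎

### C.2 Long Chains (Sharpness in Proposition 4)

**Lemma 2 (Limits of Chains).** *Let $\dot x=-f(x)$ and $\dot y=-g(y)$, with $x(0)=y(0)=t$. Fix $0\le\tau_1\le\tau_2$ and $\alpha\in(0,1)$. There is a sequence of chain markets, each with styles $i_1\le i_2<i_3$, at which $(r,r^*)$ converges respectively to*
$$(x(\tau_1),y(\tau_1)),\qquad(x(\tau_2),y(\tau_2)),\qquad(\alpha x(\tau_2),\alpha y(\tau_2)).$$

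*Proof.* In a chain with shock variances $v_j$, system (3) reads
$$r_{j-1}-r_j=v_j\sum_{l\ge j}\mu_lf(r_l).$$
By C.1 and continuity, $0\le r_j\le t$. Take $m+2$ styles and $\delta=\tau_2/m$. (If $\tau_2=0$, take $m=0$ and $i_1=0$.) For a large number $L$, set
$$v_j=L^j,\quad\mu_j=\delta L^{-j}\quad(1\le j\le m),$$
$$v_{m+1}=(1-\alpha)L^{m+1},\quad v_{m+2}=\alpha L^{m+1},\quad\mu_{m+1}=0,\quad\mu_{m+2}=1.$$
The last two equations give $f(r_{m+2})\le tL^{-m-1}$ and $r_{m+1}=\alpha r_m+(1-\alpha)r_{m+2}$. The first $m$ equations then give
$$r_{j-1}-r_j=\delta f(r_j)+O(1/L).$$
As $L\to\infty$, the values $r_0,\dots,r_m$ converge to the implicit Euler scheme for $x$, and $r_{m+1}-\alpha r_m\to0$. The same holds for $r^*$ and $y$.

The functions $f,g$ are increasing and $C^1$ on $(0,\infty)$, and they are $O(x)$ at $0$. So the exact solutions stay positive, and the schemes converge as $m\to\infty$. Take $i_1=\lfloor\tau_1/\delta\rfloor$, $i_2=m$, and $i_3=m+1$. ∎

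For a power cost, $x^{-2/a}=1+2\tau/a$ and $y^{-2/a}=1+2\theta\tau/a$. Thus $y=\varphi(x)$, and $x^{2/a}$ takes every value in $(0,1)$. This shows that the upper bound in Proposition 4 is sharp. Taking $\tau_2=0$ and $\alpha=o^{a/2}$ gives $o_{i_3}\to o$ and $R_{i_3}\to\theta$, so the lower bound is sharp too. ∎

### C.3 Only Power Costs (Necessity in Proposition 3(2) and 3(3))

Lemma 2 with $\tau_2=0$ shows the following. If innovators retain the least on all chains, then $M(\alpha^2t^2)/S(\alpha^2t^2)\ge M(t^2)/S(t^2)$ for all $t>0$ and $\alpha\in(0,1)$. So $M/S$ is nonincreasing, which completes Proposition 3(3).

Now suppose the full penalty holds on all chains. In a chain, each style is derived from each earlier one. By Lemma 2, along every trajectory $(x,y)$ the ratio $\mathcal R(\tau)=M(y^2)/S(x^2)$ is nondecreasing, and
$$M(\alpha^2y^2)/S(\alpha^2x^2)\ge M(y^2)/S(x^2)\qquad(0<\alpha<1).$$
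Differentiating at $\alpha=1$ gives
$$\mathcal E_M(y^2)\le\mathcal E_S(x^2)\quad\text{at every point of every trajectory.}\tag{6}$$

**Step 1: the elasticity $\omega(h)=hC''(h)/C'(h)$ is nondecreasing.** Fix $h>0$, and put $\bar x=\sqrt{C'(h)}$ and $\bar y=\sqrt{E'(h)}>\bar x$. For $t\ge\bar x$, let $Y(t)$ be the value of $y$ when the trajectory from $(t,t)$ reaches $x=\bar x$. The function $Y$ is continuous, and $Y(\bar x)=\bar x$.

We claim that $\sup Y\ge\bar y$. Otherwise there is $\eta>0$ such that $\mathcal R\le1-\eta$ at the endpoint, for every $t$. By monotonicity, this bound holds along the whole trajectory up to that point. Since $d\log y=\mathcal R\,d\log x$, we get
$$\log\frac t{Y(t)}\le(1-\eta)\log\frac t{\bar x}.$$
Then $Y(t)\to\infty$ as $t\to\infty$, a contradiction.

So $\bar y$ lies in the closure of the range of $Y$, and (6) holds at $(\bar x,\bar y)$. Since $E'=C'(1+\omega)$,
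$$\frac1{\mathcal E_S(\bar x^2)}=\omega(h),\qquad\frac1{\mathcal E_M(\bar y^2)}=\omega(h)+\frac{h\omega'(h)}{1+\omega(h)}.$$
Hence $\omega'(h)\ge0$.

**Step 2: $\omega$ is constant.** Let $D(h)=\log\big(S(E'(h))/h\big)>0$. It is nondecreasing, because $M/S$ is nonincreasing. By its definition,
$$\log(1+\omega(h))=\log C'(e^{D(h)}h)-\log C'(h)=\int_h^{e^{D(h)}h}\omega(s)\,\frac{ds}s.\tag{7}$$
Fix $h_0>0$, and put $D_0=D(h_0)$, $\omega_0=\omega(h_0)$, and $\psi=\log(1+\omega_0)/\omega_0$. For $h\le h_0$, we have $\omega(h)\le\omega_0$ and $D(h)\le D_0$. Concavity of the logarithm and (7) give
$$\psi\,\omega(h)\le\log C'(e^{D_0}h)-\log C'(h).$$
Integrate against $dh/h$ over $[\delta,h_0]$. Because $C'$ is increasing,
$$\psi\big(\log C'(h_0)-\log C'(\delta)\big)\le D_0\big(\log C'(e^{D_0}h_0)-\log C'(\delta)\big).$$
As $\delta\to0$, $\log C'(\delta)\to-\infty$. So $\psi\le D_0$. By (7) at $h_0$, this says that
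$$\int_{h_0}^{e^{D_0}h_0}\big(\omega(s)-\omega_0\big)\frac{ds}s\le0.$$
The integrand is nonnegative by Step 1, so it vanishes, and $\omega'(h_0)=0$. Since $h_0$ was arbitrary, $\omega$ is a constant $a>0$. Thus $C$ is a power cost. ∎

### C.4 Only Imitation Networks (Necessity in Proposition 3(1))

Keep $f(x)=x|x|^{2/a}$, $g=\theta f$, and $t=1$, but now allow any $\theta\in(0,1)$. Put $z_j=|r_j^*/r_j|$ and $z_0=1$. Say that $(G,\theta)$ *has the penalty* if, for all $\mu\ge0$, we have $z_j\ge\min_Az$ whenever $j$ is derived from $A$ and the ratios are defined. For $\theta=(1+a)^{-1/a}$, this is Definition 1 for all markets on $G$.

For $A\subseteq\{1,\dots,k\}$, let
$$\rho^A=\mathbf 1-G_{\cdot A}G_{AA}^{-1}\mathbf 1,\qquad G^A=G-G_{\cdot A}G_{AA}^{-1}G_{A\cdot}.$$
Thus $\rho_i^A$ is one minus the sum of the coefficients in the regression of $\zeta_i$ on $\zeta_A$. Let $d=Q\mathbf 1$ and $T=\{l:d_l>0\}$. The set $T$ is nonempty, since $\mathbf 1'Q\mathbf 1>0$.

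**Lemma 3 (Signs of Regressions).** *Suppose $|r^*|\ge|r|$ coordinatewise for all $\mu\ge0$. Then $\rho^A$ is nonnegative and nonincreasing in $A$, and $d\ge0$. If $l\in T$, then $\zeta_l$ has a nonnegative coefficient in every regression of a style on a set of other styles containing $l$. In particular, $Q_{il}\le0$ for $i\ne l$.*

*Proof.* Take distinct $i,l\notin A$. The coefficient of $\zeta_l$ in the regression of $\zeta_i$ on $\zeta_{A\cup\{l\}}$ is $\gamma=G^A_{il}/G^A_{ll}$, and
$$\rho_i^A=\rho_i^{A\cup\{l\}}+\gamma\rho_l^A.\tag{8}$$
We induct on $|A|$, starting from $\rho^\emptyset=\mathbf 1$. Assume $\rho^A\ge0$. If $\rho_l^A=0$, then $\rho^{A\cup\{l\}}=\rho^A$. So suppose $\rho_l^A>0$.

Set $\mu_j=L$ on $A$, fix $\mu_l>0$, and set all other masses to zero. Let $L\to\infty$. Since $w$ is bounded by Lemma 1, $r_A\to0$. Eliminating $w_A$ from (3) gives
$$r=\rho^A-G^A_{\cdot l}\,w_l+G_{\cdot A}G_{AA}^{-1}r_A.$$
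The same argument applies to $r^*$. Hence $r_l\to x$ and $r_l^*\to y$, where
$$x+G^A_{ll}\mu_lf(x)=\rho_l^A=y+G^A_{ll}\mu_lg(y),$$
and
$$r_i\to\rho_i^{A\cup\{l\}}+\gamma x,\qquad r_i^*\to\rho_i^{A\cup\{l\}}+\gamma y.$$
Here $0<x<y$, and both tend to $0$ as $\mu_l\to\infty$. The inequality $|r_i^*|\ge|r_i|$ therefore forces $\gamma\,\rho_i^{A\cup\{l\}}\ge0$.

So the two terms on the right of (8) do not have opposite signs, and their sum is nonnegative. Both are then nonnegative. This completes the induction and shows that $\rho^A$ is nonincreasing in $A$. It also shows that $\gamma\ge0$ whenever $\rho_l^A>0$.

The regression of $\zeta_l$ on all other styles has coefficients $-Q_{li}/Q_{ll}$. For that set $A$, we get $\rho_l^A=d_l/Q_{ll}$, so $d\ge0$. If $l\in T$, monotonicity gives $\rho_l^A>0$ for every $A\not\ni l$. The remaining claims follow. ∎

We now prove, by induction on $k$ and for all $\theta\in(0,1)$ at once, that $G$ is an imitation network if $(G,\theta)$ has the penalty. The case $k=1$ is trivial.

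Every style is derived from $\{0\}$, so Lemma 3 applies. Let $J=\{1,\dots,k\}\setminus T$. It remains to show that $Q_{JJ}$ has nonpositive off-diagonal entries, and we may assume $J\neq\emptyset$. Since $d_J=0$,
$$-Q_{JT}\mathbf 1=Q_{JJ}\mathbf 1.$$
The regression of $\zeta_J$ on $\zeta_T$ has coefficient matrix $-Q_{JJ}^{-1}Q_{JT}$, whose rows therefore sum to one. So every $j\in J$ is derived from $T$.

Let $\hat G=Q_{JJ}^{-1}$ be the conditional covariance of $\zeta_J$ given $\zeta_T$, and let $\hat\theta=\theta^{a/(a+2)}\in(0,1)$. Since $|J|<k$, it suffices to show that $(\hat G,\hat\theta)$ has the penalty.

**Embedding the smaller market.** Fix masses $\hat\mu\ge0$ on $J$. Let $\hat r,\hat r^*$ be the solutions for $(\hat G,\hat\theta)$, with ratios $\hat z$. On $G$, choose
$$\mu_l=L^{1+2/a}d_l\quad(l\in T),\qquad\mu_j=L^{2/a}\hat\mu_j\quad(j\in J),$$
and write $r=x/L$. The planner's system becomes
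$$d_l-(Qx)_l/L=d_lf(x_l)\quad(l\in T),\qquad-(Qx)_j=\hat\mu_jf(x_j)\quad(j\in J).$$
The values $w_l=d_lf(x_l)$ are bounded by Lemma 1, so $x_T$ is bounded. Multiplying the equations on $J$ by $x_J$ gives $x_J'Q_{JJ}x_J\le-x_J'Q_{JT}x_T$, so $x_J$ is bounded too.

As $L\to\infty$, it follows that $x_T\to\mathbf 1$. Every limit point of $x_J$ solves $Q_{JJ}(\mathbf 1-x_J)=\operatorname{diag}(\hat\mu)f(x_J)$. By uniqueness, $x_J\to\hat r$.

For the buyer, write $r^*=y/(\hat\theta L)$. Since $\theta=\hat\theta^{1+2/a}$, the system becomes
$$d_l-(Qy)_l/(\hat\theta L)=d_lf(y_l)\quad(l\in T),\qquad-(Qy)_j=\hat\theta\hat\mu_jf(y_j)\quad(j\in J).$$
The same argument gives $y_T\to\mathbf 1$ and $y_J\to\hat r^*$. Consequently, wherever $\hat z_j$ is defined,
$$z_l\to1/\hat\theta\quad(l\in T),\qquad z_j\to\hat z_j/\hat\theta\quad(j\in J).\tag{9}$$

**Transferring a violation.** Suppose $j$ is derived from $A\subseteq J\cup\{0\}$ under $\hat G$, and $\hat z_j<\min_A\hat z$.

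If $0\in A$, then $\hat z_j<1$. By (9), $z_j<\min_Tz$ for large $L$. This violates the penalty for $(G,\theta)$, since $j$ is derived from $T$.

If $0\notin A$, regress $\zeta_j$ on $\zeta_{A\cup T}$ under $G$. The coefficients on $A$ are those of the regression under $\hat G$, so they sum to one. By Lemma 3, $0\le\rho_j^{A\cup T}\le\rho_j^T=0$, so all the coefficients together also sum to one. The coefficients on $T$ thus sum to zero. They are nonnegative by Lemma 3, so they all vanish. Hence $j$ is derived from $A$ under $G$, and (9) again gives a violation for large $L$.

Therefore $(\hat G,\hat\theta)$ has the penalty. By induction, $Q_{JJ}$ has nonpositive off-diagonal entries. Together with Lemma 3, this shows that $G$ is an imitation network. ∎
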